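\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\sd}{\operatorname{sd}}

\title[Torsion in subrack lattices from two conjugacy classes]
{Torsion in subrack lattices:\\ a short proof with two conjugacy classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Saki and Faghihi proved that every nonempty finite simplicial complex has an iterated suspension that is a homotopy retract of the subrack complex of a finite conjugation quandle. We give a short, elementary proof. It also shows that one suspension suffices, and that the quandle can be a union of two conjugacy classes of a symmetric group. In particular, arbitrary finite torsion already occurs in the second homology of subrack complexes.
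\end{abstract}

\maketitle

\section{Introduction}

A union $R$ of conjugacy classes of a finite group is a rack, indeed a quandle, under $x\triangleright y=xyx^{-1}$. Its \emph{subracks} are the subsets $A\subseteq R$ with $xAx^{-1}=A$ for all $x\in A$, that is, those normalized by the subgroup $\langle A\rangle$. The conjugacy classes in $R$, the intersections of $R$ with subgroups, and intersections of subracks are all subracks. Let $\Delta_R$ be the simplicial complex of chains of nonempty proper subracks. A space $X$ is a \emph{homotopy retract} of $X'$ if there are maps $X\to X'\to X$ whose composite is homotopic to the identity.

\subsection*{Previous results}
Heckenberger, Shareshian and Welker \cite{HSW} showed that $\Delta_R$ is homotopy equivalent to a sphere when $R$ is the whole group. They asked whether the integral homology of a subrack complex can have torsion. Saki and Faghihi answered this with the following theorem \cite[Theorem~3.1]{SF}.

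\begin{quote}
\emph{For every finite simplicial complex $K$ with at least one vertex, there are a finite group $G$ and a union $R$ of $r$ conjugacy classes generating $G$ such that the iterated suspension $\Sigma^{r-1}|K|$ is a homotopy retract of $|\Delta_R|$.}
\end{quote}

Their $r$ depends on $K$. For the six-vertex projective plane it is $298$, which gives $2$-torsion in degree $298$.

Their proof, the only earlier one we know, uses three families of classes in a wreath product $A_{\ell+2}\wr\mathbb F_\ell^m$. It analyzes the subgroups meeting all these classes by means of Scott's lemma on subdirect products, the simplicity and the automorphism group of $A_{\ell+2}$, and two covering arguments. It then passes from subgroups to subracks by a version of Kayacan's join decomposition \cite{Kay}, proved with Quillen's fiber lemma.

\subsection*{What is new}
We give a proof that needs none of these tools, and we obtain the theorem with $r=2$ for every $K$.

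\begin{theorem}\label{main}
Let $K$ be a finite simplicial complex with at least one vertex. For every sufficiently large prime $p$, there are two distinct conjugacy classes $C,D$ of the symmetric group $S_p$ such that $R=C\cup D$ generates $S_p$ and $\Sigma|K|$ is a homotopy retract of $|\Delta_R|$. In particular, $\widetilde H_i(K;\Z)$ is isomorphic to a direct summand of $\widetilde H_{i+1}(\Delta_R;\Z)$ for every $i\ge0$.
\end{theorem}

The idea is to encode $K$ in two cycle types, so that the faces of $K$ correspond to the numbers below $p/2$ that are subset sums of both. The only group-theoretic input is the classical fact that a transitive subgroup of $S_p$ containing a transposition is $S_p$, and we include its proof. The only homotopy is a straight line.

From \cite{SF} we keep the plan of constructing inclusion-reversing maps to and from the faces of $K$. Treating separately the subracks that meet every class also follows \cite{Kay,SF}. Subracks of permutation groups were studied through their orbits in \cite[Section~2]{HSW}. Our encoding by digits is the standard device of reductions to the subset sum problem, as in Karp \cite{Karp}.

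\section{Proof of Theorem~\ref{main}}

\subsection*{Step 1: the two classes}
Replace $K$ by its barycentric subdivision. Let $V$ be its vertex set, and let $N$ be the set of two-element subsets of $V$ that are not faces. Since a subset of a poset is a chain exactly when its members are pairwise comparable, a set $F\subseteq V$ is a face exactly when it contains no member of $N$.

Fix an even integer $k\ge|V|+|N|$, and assign distinct numbers $b_x\in\{3,3^2,\dots,3^k\}$ to the elements $x\in V\sqcup N$. For $v\in V$ and $F\subseteq V$, put
\[
a_v=b_v+\sum_{e\in N,\ e\ni v}b_e,
\qquad
a(F)=\sum_{v\in F}a_v=\sum_{v\in F}b_v+\sum_{e\in N}|e\cap F|\,b_e .
\]
As $|e\cap F|\le2$, the last expression is the base-$3$ expansion of $a(F)$. Therefore
\begin{gather}
\text{the number $a(F)$ determines the set $F$;}\label{unique}\\
\text{$F$ is a face if and only if no base-$3$ digit of $a(F)$ is $2$.}\label{digits}
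\end{gather}

Let $s=2+3+3^2+\dots+3^k$, which is even. Take any prime $p>2\max\{a(V),s\}$, and let $S_p$ act on $\Omega=\{1,\dots,p\}$. Define two conjugacy classes by their cycle lengths:
\[
C:\quad a_v\ (v\in V),\ \ p-a(V);
\qquad\qquad
D:\quad 2,\ 3,\ 3^2,\ \dots,\ 3^k,\ \ p-s .
\]
In each list the last length exceeds $p/2$. Call that cycle \emph{long} and the others \emph{short}. Put $R=C\cup D$.

An element of $D$ has one $2$-cycle, and all its other cycles have odd length, so one of its powers is a transposition. Hence the normal subgroup $\langle R\rangle$ is $S_p$. Elements of $C$ have no $2$-cycle, so $C\ne D$.

\subsection*{Step 2: subracks and faces}
Call a subrack \emph{mixed} if it is proper and meets both $C$ and $D$. If $A$ is mixed, then $\langle A\rangle$ has a unique orbit on $\Omega$ with more than $p/2$ points, and this \emph{large orbit} contains the long cycle of every element of $A$. Let $Y(A)$ be its complement. For every $g\in A$, the set $Y(A)$ is a union of short cycles of $g$.

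Take $g\in A\cap C$, and let $F(A)$ be the set of $v\in V$ such that the $a_v$-cycle of $g$ lies in $Y(A)$. Then
\[
|Y(A)|=a(F(A)),
\]
so by \eqref{unique} the set $F(A)$ does not depend on $g$.

\begin{lemma}\label{down}
If $A$ is mixed, then $F(A)$ is a nonempty face of $K$. If $A\subseteq B$ are mixed, then $F(B)\subseteq F(A)$.
\end{lemma}

\begin{proof}
The set $Y(A)$ is also a union of short cycles of an element of $D$. So $a(F(A))$ is a sum of distinct numbers among $2,3,3^2,\dots,3^k$. It is divisible by $3$, so the summand $2$ does not occur. By \eqref{digits}, $F(A)$ is a face.

Suppose that $F(A)$ is empty, so that $H=\langle A\rangle$ is transitive. Write $i\sim j$ if $i=j$ or $(i\,j)\in H$. This is an equivalence relation on $\Omega$, because $(i\,j)(j\,l)(i\,j)=(i\,l)$ for distinct $i,j,l$. The group $H$ permutes the equivalence classes transitively, so they have a common size dividing $p$. This size exceeds $1$, since $H$ meets $D$ and so contains a transposition. Thus $H$ contains every transposition, and $H=S_p$. But $H$ normalizes $A$, and $A$ meets both $C$ and $D$, so $A=R$. This is a contradiction.

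Finally, $A\subseteq B$ gives $Y(B)\subseteq Y(A)$. Computing $F(A)$ and $F(B)$ with the same $g\in A\cap C$ gives $F(B)\subseteq F(A)$.
\end{proof}

Fix $g_0\in C$, and let $\Omega_v$ be the set of points in its $a_v$-cycle. Put
\[
R_v=\{g\in R: g\Omega_v=\Omega_v\}\qquad(v\in V).
\]
Each $R_v$ is a subrack, and it is proper because $R$ generates $S_p$.

\begin{lemma}\label{up}
If $\sigma$ is a nonempty face of $K$, then $R_\sigma=\bigcap_{v\in\sigma}R_v$ is mixed and $F(R_\sigma)=\sigma$.
\end{lemma}

\begin{proof}
Let $Z=\Omega\setminus\bigcup_{v\in\sigma}\Omega_v$. The proper subrack $R_\sigma$ contains $g_0\in C$. To build an element of $R_\sigma\cap D$, fill each $\Omega_v$, for $v\in\sigma$, with cycles of lengths $b_v$ and $b_e$ ($e\in N$, $e\ni v$). No length is used twice, because $\sigma$ contains no member of $N$. The unused cycle lengths of $D$ add up to $|Z|$, and we fill $Z$ with them. Thus $R_\sigma$ is mixed.

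The set $Z$ is invariant under $\langle R_\sigma\rangle$ and has more than $p/2$ points, so it contains the large orbit. The group $\Sym(Z)$ normalizes $R_\sigma$, so it preserves the unique large orbit, which is therefore all of $Z$. Hence $|Y(R_\sigma)|=a(\sigma)$, and $F(R_\sigma)=\sigma$ by \eqref{unique}.
\end{proof}

\subsection*{Step 3: the retraction}
The suspension $\Sigma K$ has two new vertices $c,d$. Its faces are $\sigma$, $\sigma\cup\{c\}$ and $\sigma\cup\{d\}$, where $\sigma$ is a possibly empty face of $K$. Put $R_c=C$ and $R_d=D$. For each nonempty face $\tau$ of $\Sigma K$, let
\[
\iota(\tau)=\bigcap_{x\in\tau}R_x .
\]
This is a proper subrack, and it is nonempty by Lemma~\ref{up}. Since $\iota$ reverses inclusion, it sends chains to chains. It therefore defines a simplicial map $\iota\colon\sd\Sigma K\to\Delta_R$ on the barycentric subdivision.

In the other direction, order $V$ linearly. For each nonempty proper subrack $A$, let
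\[
\rho(A)=
\begin{cases}
c&\text{if }A\subseteq C,\\
d&\text{if }A\subseteq D,\\
\min F(A)&\text{if $A$ is mixed.}
\end{cases}
\]
The image of a chain cannot contain both $c$ and $d$, since $C$ and $D$ are disjoint. If the chain has mixed members and $A$ is the smallest of them, then Lemma~\ref{down} shows that their images all lie in the face $F(A)$. So $\rho\colon\Delta_R\to\Sigma K$ is simplicial.

We have $\rho\iota(\tau)\in\tau$ for every $\tau$. Indeed, if $\tau$ contains $c$ or $d$, then $\rho\iota(\tau)$ is that vertex, and otherwise it is $\min\tau$ by Lemma~\ref{up}. Now take a point in the simplex $\tau_0\subset\dots\subset\tau_m$ of $\sd\Sigma K$. Both the point and its image under $\rho\iota$ lie in the simplex $\tau_m$ of $\Sigma K$. The straight-line homotopy therefore joins $\rho\iota$ to the identity of $|\sd\Sigma K|=\Sigma|K|$.

Thus $\Sigma|K|$ is a homotopy retract of $|\Delta_R|$. In particular, $\iota$ induces a split injection of $\widetilde H_{i+1}(\Sigma K;\Z)\cong\widetilde H_i(K;\Z)$ into $\widetilde H_{i+1}(\Delta_R;\Z)$. \qed

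\section{Consequences}

In \cite[Corollary~3.3]{SF}, each finite abelian group is realized as a summand in some degree. Theorem~\ref{main} allows the degree to be prescribed.

\begin{corollary}
For every finitely generated abelian group $M$ and every $j\ge2$, there is a union $R$ of two conjugacy classes of a symmetric group such that $M$ is isomorphic to a direct summand of $H_j(\Delta_R;\Z)$.
\end{corollary}

\begin{proof}
Write $M$ as a direct sum of cyclic groups. For each infinite summand take a sphere $S^{j-1}$. For each summand of order $m$ take $S^{j-1}$ with a $j$-cell attached by a map of degree $m$. The wedge of these spaces is a finite CW complex, and every finite CW complex is homotopy equivalent to a finite simplicial complex \cite[Theorem~2C.5]{Hat}. This gives $K$ with $\widetilde H_{j-1}(K;\Z)\cong M$. Apply Theorem~\ref{main}.
\end{proof}

For example, the projective plane gives a summand $\Z/2\Z$ in degree $2$, in place of degree $298$. The gain is not in the order of the group: our $p$ is exponential in $|V|+|N|$, and for the projective plane $S_p$ is much larger than the group in \cite{SF}.

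Degree $2$ is the lowest possible for a generating union of $r\ge2$ classes. By the join decomposition (\cite{Kay}, \cite[Lemma~2.1]{SF}), which we use only for this remark, $\Delta_R$ is homotopy equivalent to the join of $S^{r-2}$ with a possibly empty complex. For $r\ge2$ such a join is a suspension, so its first homology group is free.

\end{document}
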